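\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A non-embeddable minimal action without tilings]
{Mean dimension and a non-embeddable\\ minimal action without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using no tilings, of the theorem of Jin, Park and Qiao that each countably infinite amenable group $G$ has a minimal action of mean dimension $d/2$ admitting no embedding in the shift on $([0,1]^d)^G$.
\end{abstract}

\maketitle

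\section{Introduction}

Mean dimension counts the real parameters per group element that are needed to describe an orbit. It goes back to Gromov \cite{Gromov}, and Lindenstrauss and Weiss \cite{LW} showed that it obstructs embeddings in the cubical shifts $([0,1]^d)^G$. One then asks how small it has to be to guarantee an embedding.

\begin{question}\label{question}
Given a countably infinite amenable group $G$ and an integer $d\ge1$, for which $C$ do all minimal $G$-actions of mean dimension below $C$ embed in the shift on $([0,1]^d)^G$?
\end{question}

For $G=\mathbb Z$, Lindenstrauss \cite{L} proved that $C=d/36$ works. Gutman and Tsukamoto \cite{GT} raised this to $d/2$, which is optimal by an example of Lindenstrauss and Tsukamoto \cite{LT}. The bound $d/2$ has since been reached for free minimal $\mathbb Z^k$-actions \cite{GQT}, and for free amenable group actions with the uniform Rokhlin property and comparison \cite{N,GL}. In the other direction, Jin, Park and Qiao showed that no group allows a larger constant in Question \ref{question}.

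\begin{theorem}[\cite{JPQ}]\label{main}
For each countably infinite discrete amenable group $G$ and each integer $d\ge1$, some minimal $G$-action has mean dimension exactly $d/2$ and admits no embedding in the full $G$-shift on $([0,1]^d)^G$.
\end{theorem}

Their proof, the only one we know for general $G$, rests on the tiling theorem of Downarowicz, Huczek and Zhang \cite{DHZ}, as do the related constructions in \cite{Dou,WZ}. Each step of their induction imposes ten conditions. These make the action minimal, preserve a set of free coordinates in the limit, and force the density of that set to approach $1/2$ slowly enough to outweigh the boundaries of F\o lner sets.

The proof given here has an induction with two conditions, and it uses amenability only through one arbitrary F\o lner sequence. Two observations make this possible.

First, tiles are unnecessary. We prescribe coordinates by a locally constant function on a free minimal zero-dimensional $G$-space. A pattern written on a small clopen set then recurs in every orbit and costs arbitrarily little density.

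Second, the free coordinates need not be followed into the limit. We obtain our action as the intersection of a decreasing sequence of subshifts $X_n$, each with free coordinates of density greater than $1/2$. A continuous map from the intersection to a Euclidean space extends to all the $X_n$. There the Borsuk--Ulam theorem gives two distant points with the same image, and such pairs survive passage to the limit. This yields both the lower bound for mean dimension and the non-embeddability, with no condition on rates of convergence.

Several ingredients are borrowed. The scheme of gradually filling in free coordinates is from \cite{LW}, and the tripod alphabet and its topological obstruction (Lemma \ref{tripod}) are from \cite{LT}; both are also used in \cite{JPQ}. Reading symbols from a function on a minimal system is the semicocycle description of Toeplitz flows \cite{Down}. Forcing minimality by writing patterns along sparse sets is a known technique for finite alphabets; see \cite{FSZ,HZ}. Lemmas \ref{base} and \ref{capacity} are standard. All these lemmas are proved below. From outside we use only Tietze's extension theorem, the Borsuk--Ulam theorem, and the fact that a compact polyhedron of dimension $m$ embeds in $\mathbb R^{2m+1}$.

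Section \ref{sec:prelim} fixes the definitions and proves the three preparatory lemmas. Section \ref{sec:proof} contains the construction and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group actions}

From now on $G$ is a countably infinite discrete amenable group with identity $e$. A \textbf{$G$-action} is an action by homeomorphisms on a nonempty compact metrizable space. It is \textbf{minimal} if all orbits are dense, and \textbf{free} if no element other than $e$ fixes a point. An \textbf{embedding} is a continuous equivariant injection. For a compact metrizable space $K$, the \textbf{full $G$-shift} on $K^G$ is given by $(gx)_h=x_{hg}$, and a \textbf{subshift} is a nonempty closed invariant subset of $K^G$.

The next fact holds for all countable groups (cf.\ \cite{HM}).

\begin{lemma}\label{base}
There is a free minimal $G$-action on a space $Y$ whose clopen sets form a base.
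\end{lemma}

\begin{proof}
For $s\ne e$ let $Y_s$ consist of all $y\in\{0,1,2\}^G$ with $y_{sg}\ne y_g$ for every $g\in G$. This set is closed and invariant. It is nonempty, because we can colour the elements of $G$ one at a time, giving $g$ a colour not yet used on $sg$ or $s^{-1}g$. The element $s$ fixes no $y\in Y_s$, since $(sy)_e=y_s\ne y_e$. Let $Y$ be a minimal nonempty closed invariant subset of $\prod_{s\ne e}Y_s$ under the diagonal action.
\end{proof}

We fix such a space $Y$ for the rest of the paper.

\subsection{Orbit capacity}

Fix a \textbf{F\o lner sequence}, that is, nonempty finite sets $F_k\subset G$ with $|gF_k\triangle F_k|/|F_k|\to0$ for all $g\in G$. Then $|EF_k\setminus F_k|/|F_k|\to0$ for every finite $E\subset G$. For $A\subset Y$ and a finite set $F\subset G$ put
$$N(A,F)=\max_{y\in Y}|\{g\in F:gy\in A\}|,\qquad
\ocap(A)=\limsup_{k\to\infty}\frac{N(A,F_k)}{|F_k|}.$$
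The number $\ocap(A)$ is the \textbf{orbit capacity} of $A$ (cf.\ \cite{LW}). It is monotone and finitely subadditive in $A$, with $\ocap(\emptyset)=0$ and $\ocap(Y)=1$.

\begin{lemma}\label{capacity}
\leavevmode
\begin{enumerate}
\item $N(A,F)\ge\ocap(A)\,|F|$ for all $A\subset Y$ and all finite $F\subset G$.
\item Each point of $Y$ has clopen neighbourhoods of arbitrarily small orbit capacity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in Y$ and $V=\{h\in G:hy\in A\}$. Counting the pairs $(g,h)\in F\times F_k$ with $gh\in V$ in two ways gives
$$\sum_{g\in F}|V\cap gF_k|=\sum_{h\in F_k}|V\cap Fh|\le|F_k|\,N(A,F).$$
Also $|V\cap F_k|\le|V\cap gF_k|+|F_k\setminus gF_k|$ for every $g$. Summing over $g\in F$ and maximizing over $y$, we obtain
$$|F|\,N(A,F_k)\le|F_k|\,N(A,F)+\sum_{g\in F}|F_k\setminus gF_k|.$$
Divide by $|F_k|$ and let $k\to\infty$.

(2) Let $F\subset G$ be finite and nonempty. By freeness, each point has a clopen neighbourhood $W$ whose translates $g^{-1}W$ ($g\in F$) are pairwise disjoint. Then $N(W,F)\le1$, so $\ocap(W)\le1/|F|$ by (1). As $G$ is infinite, $|F|$ can be arbitrarily large.
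\end{proof}

\subsection{Mean dimension and the tripod}

A continuous map $\phi$ on a compact metric space $(X,\rho)$ is an \textbf{$\epsilon$-embedding} if $\rho(x,x')<\epsilon$ whenever $\phi(x)=\phi(x')$. We write $\Widim_\epsilon(X,\rho)$ for the least dimension of a compact polyhedron into which $X$ has an $\epsilon$-embedding. If $G$ acts on $X$, put $\rho_F(x,x')=\max_{g\in F}\rho(gx,gx')$. The \textbf{mean dimension} of the action is
$$\mdim(X,G)=\lim_{\epsilon\to0}\lim_{k\to\infty}\frac{\Widim_\epsilon(X,\rho_{F_k})}{|F_k|};$$
it depends neither on $\rho$ nor on the F\o lner sequence \cite{LW}.

The \textbf{tripod} is the one-dimensional polyhedron
$$P=\{p\in[0,1]^3:\text{at most one coordinate of $p$ is nonzero}\}.$$
We give $P$ the $\ell^1$ metric and its finite powers the maximum metric, all denoted by $\dist$.

We use the Borsuk--Ulam theorem \cite{M} in this form: if $M<n$, then a continuous map from the unit sphere of an $n$-dimensional real normed space to $\mathbb R^M$ takes the same value at some pair of antipodal points.

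\begin{lemma}[{cf.\ \cite[Proposition 2.5]{LT}}]\label{tripod}
If $M<2n$ and $\Psi:P^n\to\mathbb R^M$ is continuous, then $\Psi(p)=\Psi(p')$ for some $p,p'\in P^n$ with $\dist(p,p')=1$.
\end{lemma}

\begin{proof}
Equip the plane $H=\{v\in\mathbb R^3:v_1+v_2+v_3=0\}$ with the norm $\|v\|=\max_iv_i-\min_iv_i$. Let $\mu(v)$ be the median of $v_1,v_2,v_3$, and set
$$\gamma(v)=\bigl(\max\{v_i-\mu(v),0\}\bigr)_{i=1}^3.$$
At most one coordinate exceeds the median, so $\gamma$ maps the unit ball of $H$ continuously into $P$. Since $\mu(-v)=-\mu(v)$, we have $\gamma(v)-\gamma(-v)=(v_i-\mu(v))_{i=1}^3$, a vector of $\ell^1$ norm $\|v\|$.

Let $S$ be the unit sphere of the $2n$-dimensional space $H^n$ with the maximum norm. The map $\Gamma=\gamma\times\dots\times\gamma:S\to P^n$ sends antipodal points to points at distance $1$. Apply the Borsuk--Ulam theorem to $\Psi\circ\Gamma$.
\end{proof}

\section{A tiling-free proof of Theorem \ref{main}}\label{sec:proof}

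We construct a subshift $X$ in Part 1 and verify its three properties in Parts 2, 3 and 4.

The alphabet is $K=P^d$. On $K^G$ we use the metric
$$\rho(x,x')=\sum_{g\in G}\alpha_g\dist(x_g,x'_g),$$
where the weights $\alpha_g$ are positive and summable, and $\alpha_e=1$. In particular $\rho_F(x,x')\ge\dist(x_g,x'_g)$ for $g\in F$.

Let $\ast$ be a symbol outside $K$, to be read as ``free coordinate''. A \textbf{template} is a locally constant map $t:Y\to K\cup\{\ast\}$. It takes finitely many values, by compactness. Its \textbf{density} is $c(t)=\ocap(t^{-1}(\ast))$. We say that $x\in K^G$ \textbf{fits $t$ at} $y\in Y$ if
$$t(gy)\in\{x_g,\ast\}\quad\text{for all }g\in G.$$
Let $X(t)$ be the set of all $x$ that fit $t$ at some point. The fitting pairs $(x,y)$ form a nonempty closed invariant subset of $K^G\times Y$, so its projection $X(t)$ is a subshift.

A template $t'$ \textbf{refines} $t$ if they agree outside $t^{-1}(\ast)$; in that case $X(t')\subset X(t)$. By subadditivity, changing a template on a set $W$ lowers its density by at most $\ocap(W)$.

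\begin{lemma}\label{collision}
Let $t$ be a template, $F\subset G$ a nonempty finite set, and $\Psi:K^G\to\mathbb R^M$ a continuous map with $M<2d\,c(t)|F|$. Then there are $x,x'\in X(t)$ with $\Psi(x)=\Psi(x')$ and $\rho_F(x,x')\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{capacity}(1), for some $y\in Y$ the set $J=\{g\in F:t(gy)=\ast\}$ has at least $c(t)|F|$ elements. Take a point that fits $t$ at $y$ and let its coordinates in $J$ vary freely. This gives a copy of $K^J=P^{d|J|}$ in $X(t)$. Since $M<2d|J|$, Lemma \ref{tripod} applies to the restriction of $\Psi$ to this copy.
\end{proof}

\medskip
\noindent\textbf{Part 1: Construction of $X$.}
Let $O_1,O_2,\dots$ be a base for the topology of $K^G$. We start from $t_0\equiv\ast$, which has density $1$. For $n\ge1$ we find a template $t_n$ refining $t_{n-1}$ such that $X_n=X(t_n)$ and $c_n=c(t_n)$ satisfy:
\begin{enumerate}
\item[(A)] either $X_n$ misses $O_n$, or every orbit in $X_n$ meets $O_n$;
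\item[(B)] $1/2<c_n<1/2+1/n$.
\end{enumerate}
Suppose that $t=t_{n-1}$ has been defined, with $c(t)>1/2$.

\smallskip
\textbf{Step 1: Writing a pattern.}
If $X(t)$ misses $O_n$, put $t'=t$. Otherwise choose $x\in O_n$ fitting $t$ at some $y$, and a nonempty finite set $F\subset G$ such that $O_n$ contains every point that agrees with $x$ on $F$. The points $gy$ ($g\in F$) are distinct. By Lemma \ref{capacity}(2) they have pairwise disjoint clopen neighbourhoods $W_g\ni gy$ such that $t$ is constant on each $W_g$ and
$$\sum_{g\in F}\ocap(W_g)<c(t)-\frac12.$$
Let $t'$ equal $x_g$ on $W_g$ for each $g\in F$, and $t$ elsewhere. Then $c(t')>1/2$. The value of $t$ on $W_g$ is $t(gy)\in\{x_g,\ast\}$, so $t'$ refines $t$.

Now let $x'$ fit $t'$ at $y'$. The open set $\bigcap_{g\in F}g^{-1}W_g$ contains $y$, so by minimality of $Y$ it contains $hy'$ for some $h\in G$. For $g\in F$ we have $t'(ghy')=x_g$, and therefore $(hx')_g=x'_{gh}=x_g$. Hence $hx'\in O_n$.

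In both cases, (A) holds for $X(t')$, and thus for every subshift of $X(t')$.

\smallskip
\textbf{Step 2: Lowering the density.}
By Lemma \ref{capacity}(2) and compactness, the clopen set $(t')^{-1}(\ast)$ splits into finitely many clopen pieces of orbit capacity less than $1/n$. Replace $\ast$ by a fixed letter of $K$ on one piece after another. The density starts above $1/2$, ends at $0$, and drops by less than $1/n$ each time. Let $t_n$ be the last template in this chain with density above $1/2$. It satisfies (A) and (B).

\smallskip
The subshifts $X_n$ decrease, so
$$X=\bigcap_{n=1}^\infty X_n$$
is a subshift. Note that if $x^n\in X_n$ for all $n$, then every subsequential limit of $(x^n)$ lies in $X$.

\medskip
\noindent\textbf{Part 2: Minimality of $X$.}
If $O_n$ meets $X$, then it meets $X_n$, and by (A) it meets every orbit in $X$. So all orbits in $X$ are dense in $X$.

\medskip
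\noindent\textbf{Part 3: Mean dimension of $X$.}
For the upper bound, fix $n$ and $\epsilon>0$. Choose a nonempty finite set $E\subset G$ such that $x|_E=x'|_E$ implies $\rho(x,x')<\epsilon$. Then $x\mapsto x|_{EF_k}$ is an $\epsilon$-embedding of $(X,\rho_{F_k})$. As $X\subset X_n$, its image lies in
$$\bigcup_{y\in Y}\ \prod_{g\in EF_k}K_{gy},\qquad\text{where }
K_z=\begin{cases}K&\text{if }t_n(z)=\ast,\\ \{t_n(z)\}&\text{otherwise.}\end{cases}$$
Only finitely many different products occur, since $t_n$ takes finitely many values. So this union is a compact polyhedron, and counting the factors equal to $K$ gives
$$\Widim_\epsilon(X,\rho_{F_k})\le d\,N(t_n^{-1}(\ast),F_k)+d\,|EF_k\setminus F_k|.$$
Hence $\mdim(X,G)\le dc_n$ for every $n$, and (B) gives $\mdim(X,G)\le d/2$.

For the lower bound, let $F\subset G$ be nonempty and finite, and let $0<\epsilon\le1$. Let $\phi$ be an $\epsilon$-embedding of $(X,\rho_F)$ into a compact polyhedron of dimension $m$, and suppose that $2m<d|F|$. Embed the polyhedron in $\mathbb R^{2m+1}$, and extend $\phi$ to a continuous map $\Psi:K^G\to\mathbb R^{2m+1}$ by Tietze's theorem. For every $n$ we have
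$$2m+1\le d|F|<2dc_n|F|,$$
so Lemma \ref{collision} gives $u^n,v^n\in X_n$ with $\Psi(u^n)=\Psi(v^n)$ and $\rho_F(u^n,v^n)\ge1$. A subsequential limit $(u,v)$ of these pairs lies in $X\times X$ and satisfies $\phi(u)=\phi(v)$ and $\rho_F(u,v)\ge1$, a contradiction. Thus $\Widim_\epsilon(X,\rho_F)\ge d|F|/2$, and we conclude that
$$\mdim(X,G)=\frac d2.$$

\medskip
\noindent\textbf{Part 4: $X$ does not embed in the shift on $([0,1]^d)^G$.}
Let $f:X\to([0,1]^d)^G$ be continuous and equivariant. By Tietze's theorem, $x\mapsto f(x)_e$ extends to a continuous map $\psi:K^G\to\mathbb R^d$. Equivariance gives
$$f(x)_h=\psi(hx)\qquad(x\in X,\ h\in G).$$
Write $G$ as the union of nonempty finite sets $E_1\subset E_2\subset\cdots$.

Fix $n$. Since $2c_n>1$, some member $F$ of the F\o lner sequence satisfies $|E_nF|<2c_n|F|$. Apply Lemma \ref{collision} to $t_n$, $F$ and
$$\Psi:K^G\to\mathbb R^{d|E_nF|},\qquad\Psi(x)=(\psi(hx))_{h\in E_nF}.$$
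We obtain $x,x'\in X_n$ and $g\in F$ with $\Psi(x)=\Psi(x')$ and $\rho(gx,gx')\ge1$. The points $u^n=gx$ and $v^n=gx'$ then lie in $X_n$ and satisfy
$$\rho(u^n,v^n)\ge1,\qquad\psi(hu^n)=\psi(hv^n)\quad\text{for all }h\in E_n.$$

Let $(u,v)\in X\times X$ be a subsequential limit of the pairs $(u^n,v^n)$. Then $\rho(u,v)\ge1$, while $\psi(hu)=\psi(hv)$ for all $h\in G$. So $u\ne v$ and $f(u)=f(v)$, and $f$ is not an embedding. This proves Theorem \ref{main}.\qed

\end{document}
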